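\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\St}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ch}{Ch}

\title{\textsc{The Steenrod problem for isotropic Chow rings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine which algebras with Steenrod operations occur as the isotropic Chow ring, that is, the mod $p$ Chow ring modulo numerical equivalence, of a smooth projective variety over a flexible field of characteristic zero. They are exactly the Poincar\'e duality quotients of the cohomology rings of finite complexes with even-dimensional cells. We also prove that a morphism between the isotropic motives of two varieties is geometric, up to isotropic equivalence, if and only if it is a morphism of coalgebras commuting with Steenrod operations. At the prime $2$ this gives a complete algebraic description of varieties with Tate isotropic motive and of the maps between them. In particular, projective planes of Hopf invariant one exist in every dimension $2^n$, $n\geq 1$.
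\end{abstract}

\section{Introduction}

Steenrod asked which graded algebras are cohomology rings of spaces. The action of the Steenrod algebra imposes the first restrictions, and there are many others: by Adams' theorem on the Hopf invariant (see \cite{A1}), the algebra $\F_2[x]/(x^3)$ occurs only when $x$ has degree $1$, $2$, $4$ or $8$. The answer is known for special classes, such as polynomial rings (see \cite{AG}). If one asks for a closed manifold, the obstructions of surgery theory come on top of these (see \cite{Br}).

The isotropic motivic categories of Vishik (see \cite{V1}) are obtained from the usual ones by annihilating the varieties all of whose closed points have degree divisible by $p$. Over flexible fields they resemble an algebraic version of topology. Tanania proved in \cite{T1} that, for $p=2$, the isotropic Adams spectral sequence collapses, and that the homotopy groups of the completed isotropic sphere form the cohomology of the classical Steenrod algebra. He then described all cellular isotropic spectra algebraically in \cite{T2}. Vishik proved in \cite{V2} that isotropic Chow groups are Chow groups modulo $p$ and numerical equivalence, and this led to many new points of the Balmer spectra of motivic categories (see \cite{V2} and \cite{DV}).

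These results concern spectra and motives. Here we ask the corresponding questions about smooth projective varieties themselves. Which rings are their isotropic Chow rings? Which morphisms come from geometry? When are two varieties isotropically equivalent?

Our first result solves the Steenrod problem in this setting. A Poincar\'e duality algebra with reduced power operations is the isotropic Chow ring of a smooth projective variety if and only if it is a quotient of the mod $p$ cohomology of a finite complex with only even-dimensional cells (see Theorem \ref{main}). The condition is necessary for numerical Chow rings over every field of characteristic zero, so the same list describes all such rings as the field varies. The Chern classes of the variety can be prescribed, subject to the formulas of Wu. Its isotropic motive can be made a sum of Tate motives exactly when the top Chern class gives the right Euler characteristic, which is automatic for $p=2$. Thus the theory has the shape of Browder--Novikov theory, with no surgery obstruction.

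Our second result concerns maps, and makes no Tate assumption. A morphism $M(X)\to M(Y)$ of isotropic motives comes from a diagram of smooth projective varieties $X\leftarrow X'\to Y$, whose first arrow is an isotropic equivalence, if and only if it is a morphism of coalgebras commuting with Steenrod operations (see Theorem \ref{maps}). For $p=2$ the two results combine into an anti-equivalence between varieties with Tate isotropic motive and an explicit category of finite algebras (see Corollary \ref{equiv}).

The answer differs from the topological one, since $\F_2[x]/(x^3)$ occurs whenever the degree of $x$ is a power of $2$ (see Corollary \ref{hopf}). This is a geometric counterpart of the survival of all the classes $h_n$ in \cite{T1}. It also differs from the answer that the stable theory might suggest, since not every Poincar\'e duality algebra with Steenrod operations occurs (see Corollary \ref{non}). We do not determine which rings occur over a given non-flexible field, or which non-Tate coalgebras are motives of varieties.

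The closest earlier work is Vishik's proof in \cite[Section 4]{V2} that numerically trivial cycles are anisotropic. That statement is the case of our surgery theorem (Theorem \ref{surg}) in which the ring to be realised is zero. We take from his proof the use of Quillen's idempotent, of a Grassmannian, of the deformation to the normal cone and of generic sections. What we add is a prescribed tangent bundle and control of the cycles on the square of the resulting variety. To find an ambient variety in which to perform surgery, we combine the Hopf ring of Ravenel and Wilson \cite{RW} with the Hilbert scheme model of algebraic cobordism of \cite{BE}. The idea of describing unstable operations through products of projective spaces is due to Kashiwabara \cite{K}, and to Vishik \cite{V3} in algebraic geometry.\\

\textbf{Outline.} In Section 2 we describe the structure carried by an isotropic Chow ring and prove that our condition is necessary. Section 3 contains the surgery theorem, and Section 4 applies it to morphisms. In Section 5 we construct the ambient varieties. The classification is proved in Section 6, and Section 7 works out three examples.\\

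\textbf{Notation.} The following symbols are used throughout.\\

\begin{tabular}{c|l}
$p$ & a prime number\\
$k$ & a flexible field $k_0(t_1,t_2,\dots)$ of characteristic $0$\\
$\Ch^*(X)$ & Chow ring modulo $p$\\
$N^*(X)$, $N_*(X)$ & $\Ch(X)$ modulo numerical equivalence\\
$M(X)$ & covariant motive, with correspondences taken in $N_*$\\
$\one(i)[2i]$ & Tate motive\\
$\Omega^*(X)$ & algebraic cobordism of Levine and Morel\\
$T_X$ & tangent bundle\\
$\St$ & algebra of reduced powers $P^i$, with $P^i=Sq^{2i}$ if $p=2$\\
$H^{2*}(K)$ & even cohomology mod $p$ of a space, with $H^{2i}$ in degree $i$\\
$\W_q$ & the space $\Omega^\infty\Sigma^{2q}MU$\\
\end{tabular}\\

A \emph{variety} is smooth, projective and connected. It is \emph{isotropic} if it has a closed point of degree prime to $p$. The degree map is extended by zero to cycles of positive dimension.

\section{Isotropic Chow rings}

In this section we collect the structure carried by $N^*(X)$. Everything here, apart from the comparison with isotropic categories, holds over any field of characteristic $0$.

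A class $a\in\Ch(X)$ is numerically trivial if $\deg(aa')=0$ in $\F_p$ for every $a'\in\Ch(X)$. These classes form an ideal, stable under pull-backs and push-forwards. It contains every class supported on a closed subscheme without points of degree prime to $p$. It also contains the kernel of the cycle map to geometric \'etale cohomology, so $N^*(X)$ is finite-dimensional.

Over $k$, the ring $N^*(X)$ is the isotropic Chow ring and $M(X)$ is the isotropic Chow motive of $X$ (see \cite[Theorem 4.12]{V2}). We therefore call a morphism of varieties $g$ an \emph{isotropic equivalence} if $M(g)$ is an isomorphism.

For a power series $g(x)=x+g_1x^2+\cdots$ and a bundle $U$ with Chern roots $\lambda_i$, put $g(U)=\prod_i g(\lambda_i)/\lambda_i$, and extend this multiplicatively to $K_0$. For $g(x)=x+x^p$ we write $w(U)$.

The total operation $P=\sum_iP^i$ is a ring automorphism of $\Ch(X)$, with $P(\lambda)=\lambda+\lambda^p$ on divisors (see \cite{Vo}). Its homological version
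$$P_*(z)=P(z)\,w(T_X)^{-1}$$
commutes with push-forwards and external products. In particular,
\begin{equation}\label{rr}
\deg\big(P(a)P_*(z)\big)=\deg(az),
\end{equation}
so both operations descend to $N^*(X)$. For an additive series $\gamma(x)=x+\gamma_1x^p+\gamma_2x^{p^2}+\cdots$ over an $\F_p$-algebra, we denote by $P_\gamma=\sum_I\gamma^IP^I$ the corresponding combination of the Milnor basis elements. It is multiplicative and sends a divisor class $\lambda$ to $\gamma(\lambda)$.

A \emph{$\St$-algebra} is a commutative graded $\F_p$-algebra with an action of $\St$ satisfying the Cartan formula, and such that $P^qx=x^p$ and $P^ix=0$ for $i>q=\deg x$. A \emph{Poincar\'e algebra} of dimension $d$ is a finite-dimensional $\St$-algebra $R=R^0\oplus\dots\oplus R^d$ with $R^0=\F_p$, together with a functional $\varepsilon$, supported on $R^d$, for which the pairing $\varepsilon(aa')$ is perfect. We say that $R$ is \emph{of even type} if there is a surjection of $\St$-algebras
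$$H^{2*}(K)\to R,$$
where $K$ is a finite complex with only even-dimensional cells.

Let $w$ also denote the universal class in the completion of $H^{2*}(BU)=\F_p[c_1,c_2,\dots]$. A \emph{tangential structure} on $R$ is a homomorphism of $\St$-algebras $\tau:H^{2*}(BU)\to R$ such that
\begin{equation}\label{wu}
\varepsilon\big(P(a)\,\tau(w)^{-1}\big)=\varepsilon(a)\qquad\text{for all }a\in R.
\end{equation}

We need two known results.

\begin{thm}\label{wil}
Each component of $\W_q$ has torsion-free integral homology of finite type, concentrated in even degrees.
\end{thm}
\begin{proof}
See \cite{W}.
\end{proof}

\begin{thm}\label{ops}
Consider a family of maps $\Omega^q((\PP^\infty)^l)\to\Ch^m((\PP^\infty)^l)$, $l\geq0$, which preserve $0$ and commute with pull-backs along permutations and along partial projections, diagonals, point embeddings and Segre embeddings. It extends uniquely to a natural transformation of pointed sets $\Omega^q\to\Ch^m$ on smooth quasi-projective schemes.
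\end{thm}
\begin{proof}
This is the main theorem of \cite[Section 5]{V3}, applied to $\Omega^*$ and $\Ch^*$.
\end{proof}

\begin{prop}\label{nec}
Let $X$ be an isotropic variety of dimension $d$ over a field of characteristic $0$. Then $(N^*(X),\deg)$ is a Poincar\'e algebra of even type, and $\tau_X(c_i)=c_i(T_X)$ is a tangential structure on it.
\end{prop}
\begin{proof}
Poincar\'e duality holds by definition, and (\ref{wu}) is (\ref{rr}) for $z=[X]$.

Since $\Omega^q((\PP^\infty)^l)=MU^{2q}((\mathbb{CP}^\infty)^l)$, a class $a\in H^{2m}(\W_q)$ with $q,m>0$ defines a family as in Theorem \ref{ops}, and so an operation $\psi_a$. By uniqueness, $a\mapsto\psi_a$ respects sums, products and reduced powers, and takes the fundamental class to the projection $\Omega^q\to\Ch^q$.

Given $x\in N^q(X)$ with $q>0$, lift it to $\xi\in\Omega^q(X)$. Then $a\mapsto\psi_a(\xi)$ gives a homomorphism of $\St$-algebras $H^{2*}(\W_q)\to N^*(X)$ whose image contains $x$. Letting $x$ run through a basis of $N^{>0}(X)$, we obtain a surjection from the cohomology of a finite product of spaces $\W_q$. This product is simply connected. By Theorem \ref{wil} it has a cell structure of finite type with only even cells, and we take for $K$ its $2d$-skeleton.
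\end{proof}

\section{Isotropic surgery}

Our aim in this section is to represent a cycle by a variety with as few numerical classes as possible. Flexibility enters only through the following lemma, which extends the treatment of generic complete intersections in \cite{V1} and \cite{V2}.

\begin{lem}\label{gen}
Let $D$ and $B$ be varieties, with $D$ geometrically connected, and let $E\subset D$ be a smooth closed subscheme. Let $\E$ be a vector bundle on $D$ of rank $\dim D-d>0$, with $d\geq 0$, such that $\E\otimes L^{-1}$ is globally generated for some very ample $L$. Then $\E$ has a section whose zero scheme $X$ is a variety of dimension $d$, transversal to $E$ and geometrically connected if $d>0$, such that:\\
1) the restriction maps from $\Ch(D)$, $\Ch(D\times B)$ and $\Ch(E)$ to $\Ch(X)$, $\Ch(X\times B)$ and $\Ch(X\cap E)$ respectively are surjective;\\
2) $\Ch^d(X\times X)$ is spanned by the image of $\Ch^d(D\times D)$ and the diagonal.
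\end{lem}
\begin{proof}
The data are defined over some $k_1=k_0(t_1,\dots,t_s)$, and we first work over this field. Let $A$ be the affine space of sections of $\E$, and let
$$I=\{(\sigma,x):\sigma(x)=0\}\subset A\times D.$$
This is a vector bundle over $D$. It dominates $A$, because the top Chern class of $\E$ has positive $L$-degree. Let $X$ be the generic fibre of $I\to A$. It is connected of dimension $d$, and by generic smoothness it is smooth and transversal to $E$. Statement 1) follows from homotopy invariance and localization, applied to $I$, $I\times B$ and $I|_E$.

Sections of $\E$ take independent values at any two distinct geometric points. Hence the complement of the diagonal in $I\times_AI$ is a vector bundle over $D\times D\setminus\Delta_D$. It follows that $\Ch(D\times D)\to\Ch(X\times X\setminus\Delta_X)$ is surjective, which gives 2). It also follows that $X\times X\setminus\Delta_X$ is irreducible if $d>0$, so that $X$ is geometrically connected in this case.

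Finally, identify $k_1(A)$ with $k_0(t_1,\dots,t_{s+\dim A})$. The field $k$ is purely transcendental over it, and such an extension does not change Chow groups.
\end{proof}

The next proposition constructs the analogue of a normal map. It is a twisted form of the argument with Quillen's idempotent in \cite[Section 4.2]{V2}.

\begin{prop}\label{normal}
Let $Y$ be a variety, $z\in\Ch_d(Y)$ and $V\in K_0(Y)$. Suppose that
\begin{equation}\label{hyp}
P(z)=z\cdot w(T_Y-V)\quad\text{in }N^*(Y).
\end{equation}
Then there are a finite disjoint union $Z$ of varieties of dimension $d$ and a morphism $f_0:Z\to Y$ such that $f_{0*}[Z]=z$ and
$$f_{0*}\big(c(T_Z)\big)=c(V)\,z\quad\text{in }N^*(Y)$$
for every polynomial $c$ in the Chern classes.
\end{prop}
\begin{proof}
Let $S:\Omega^*_{(p)}\to\Ch^*[b_1,b_2,\dots]$ be the total Landweber--Novikov operation followed by the projection to $\Ch^*$. It is multiplicative, and acts on first Chern classes by $b(x)=x+b_1x^2+b_2x^3+\cdots$. It satisfies
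$$S[f:Z\to Y]=f_*\big(b(f^*T_Y-T_Z)\big)$$
(see \cite[Example 4.1.25]{LM}).

Let $\rho$ be Quillen's multiplicative idempotent on $\Omega^*_{(p)}$, and let $r(x)=x+\cdots$ be the series by which it acts on first Chern classes. The composite $S\rho$ acts on them by a series $\gamma(x)=x+\cdots$ over $\F_p[b_1,b_2,\dots]$. This series is an isomorphism from the additive formal group law to a $p$-typical one. The latter has zero $p$-series, so it is additive as well (see \cite[Appendix A2]{Ra}). Hence $\gamma$ is an additive series. A stable multiplicative operation on $\Omega^*$ is determined by its action on first Chern classes (see \cite[Section 3.1]{V2}). Therefore $S\rho$ is the projection to $\Ch^*$ followed by $P_\gamma$.

Put $U=T_Y-V$. By the Thom isomorphism, $a\mapsto P(a)w(U)^{-1}$ defines an action of $\St$ on $N^*(Y)$, in which $P_\gamma$ acts by $a\mapsto P_\gamma(a)\gamma(U)^{-1}$. By (\ref{hyp}), the $P^i$ with $i>0$ annihilate $z$ for this action. As they generate $\St$, we get $P_\gamma(z)=z\,\gamma(U)$ numerically.

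Lift $z$ to $\zeta\in\Omega_d(Y)$ and set $\zeta'=\rho(\zeta)\,r(U)^{-1}$, where $r(U)$ is formed with Chern roots in cobordism. Then $\zeta'$ is also a lift of $z$. Since $S(r(U))=\gamma(U)\,b(U)^{-1}$, we have numerically
$$S(\zeta')=P_\gamma(z)\,\gamma(U)^{-1}\,b(U)=z\,b(U).$$
Modulo $p$, the class $\zeta'$ is represented by a disjoint union of varieties $f_0:Z\to Y$. The last formula then reads $f_{0*}(b(-T_Z))=z\,b(-V)$. The coefficients of the universal class $b(-\,\cdot\,)$ span all polynomials in the Chern classes, so the statement follows.
\end{proof}

We can now prove the surgery theorem.

\begin{thm}\label{surg}
Let $Y$ be a geometrically connected variety, and let $z\in\Ch_d(Y)$ and $V\in K_0(Y)$ satisfy (\ref{hyp}). Let $B$ be any variety. Then there are a variety $X$ of dimension $d$, geometrically connected if $d>0$, and a morphism $f:X\to Y$ such that:\\
1) $f_*[X]=z$;\\
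2) $c_i(T_X)=f^*c_i(V)$ in $N^*(X)$ for all $i$;\\
3) the pull-backs $N^*(Y)\to N^*(X)$ and $N^*(Y\times B)\to N^*(X\times B)$ are surjective;\\
4) $N^d(X\times X)$ is spanned by the image of $N^d(Y\times Y)$ and the diagonal.
\end{thm}
\begin{proof}
Take $f_0:Z\to Y$ as in Proposition \ref{normal}. We will use repeatedly that tensoring with the $p$-th power of a line bundle does not change Chern classes modulo $p$.

\emph{Step 1: embedding $Z$.} Embed $Z$ in $\PP^m$ by the $p$-th power of a very ample line bundle. A suitable twist, by a power of this $p$-th power, of the normal bundle of $Z$ in $Y\times\PP^m$ is globally generated. It is therefore pulled back from the tautological quotient bundle $Q$ on a Grassmannian $G$. Mapping $Z$ to $0\in\PP^1$, we get a closed embedding
$$Z\subset Y'=Y\times\PP^m\times G\times\PP^1.$$
Let $U'=Q\oplus T_G$, and let $n$ be its rank. The normal bundle $\mathcal N$ of $Z$ in $Y'$ has rank $n+1$ and a trivial summand, and its Chern classes in $\Ch(Z)$ are those of $U'|_Z$.

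Let $h$ and $h'$ be the hyperplane classes of $\PP^m$ and $\PP^1$. Let $J\subset\Ch(Y')$ be the ideal generated by
$$h,\qquad h',\qquad c_i(Q)-c_i(T_Y-V)\quad(i\geq1).$$
The ring $\Ch(Y')$ is generated over $\Ch(Y)$ by $h$, $h'$ and the $c_i(Q)$. On $Z$ these restrict to $0$, $0$ and $c_i(f_0^*T_Y-T_Z)$. By Proposition \ref{normal}, the degree on $Z$ of a polynomial in these generators is found by substituting $0$, $0$ and $c_i(T_Y-V)$, and pairing the result with $z$. Hence
\begin{equation}\label{J}
\deg(a\cdot[Z])=0\qquad\text{for all }a\in J.
\end{equation}

\emph{Step 2: construction of $X$.} Let $\pi:D\to Y'$ be the blow-up of $Z$, with exceptional divisor $j:E\to D$. By the key formula (see \cite[Proposition 6.7]{F}),
$$\pi^*[Z]=j_*\,c_n\big(\pi^*\mathcal N/\mathcal O_E(-1)\big)=[E]\cdot\sum_{i=0}^nc_i(U')(-[E])^{n-i}.$$
Thus $\pi^*[Z]$ is the top Chern class, modulo $p$, of
$$\E=\big(\mathcal O(E)\oplus U'(-E)\big)\otimes L^{pt},$$
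where $L$ is very ample on $D$. For large $t$, Lemma \ref{gen} applies. Let $X\subset D$ be the resulting variety and $f:X\to Y$ the projection. The class of $X$ in $D$ is $\pi^*[Z]$, which proves 1).

\emph{Step 3: cycles on $X$.} As $c_{n+1}(\mathcal N)=0$, we have $j^*\pi^*[Z]=0$. Every zero-cycle class on $X\cap E$ is the restriction of some $c\in\Ch(E)$, and its degree is $\deg(c\cdot j^*\pi^*[Z])=0$. Hence $X\cap E$ has no closed point of degree prime to $p$.

By localization, a class on $D\times B$ is the sum of a class pulled back from $Y'\times B$ and a class supported on $E\times B$. The restriction of the second summand to $X\times B$ is supported on $(X\cap E)\times B$, so it is numerically trivial. The same argument applies to $D$, and to $D\times D$ with the closed subset $E\times D\cup D\times E$. By Lemma \ref{gen}, statements 3) and 4) therefore hold with $Y'$ in place of $Y$.

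In particular, numerical triviality on $X$ can be tested against classes from $Y'$. By (\ref{J}), the ideal $J$ maps to zero in $N^*(X)$. Its pull-backs to $N^*(X\times B)$ and $N^*(X\times X)$ then vanish too. Since $\PP^m\times G\times\PP^1$ is cellular, every class on $Y'\times B$ is congruent to a class from $Y\times B$ modulo the ideal generated by $J$. The analogous statements hold for $Y'$ and $Y'\times Y'$. This proves 3) and 4).

Finally, $T_X=(T_D-\E)|_X$ in $K_0(X)$. On $D\setminus E$, the class $T_D-\E$ has the same Chern classes modulo $p$ as
$$T_{Y'}-U'=T_Y+T_{\PP^m}+T_{\PP^1}-Q.$$
Modulo $J$ these are the Chern classes of $V$. As classes supported on $E$ vanish in $N^*(X)$, we obtain 2).
\end{proof}

\section{Realisation of morphisms}

The first application of surgery is a characterisation of geometric morphisms. If $\dim X=d$, a morphism $M(X)\to M(Y)$ is an element of $N_d(X\times Y)$. The diagonal and the structure map make each $M(X)$ a coalgebra.

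\begin{thm}\label{maps}
Let $X$ and $Y$ be geometrically connected varieties over $k$, and let $\alpha:M(X)\to M(Y)$. The following are equivalent:\\
1) there are an isotropic equivalence $g:X'\to X$ and a morphism $f:X'\to Y$ with $\alpha=M(f)M(g)^{-1}$;\\
2) $\alpha$ is a morphism of coalgebras and commutes with Steenrod operations, that is, the following hold numerically:
$$pr_{X*}\alpha=[X],\qquad(id\times\Delta_Y)_*\alpha=pr_{12}^*\alpha\cdot pr_{13}^*\alpha,\qquad P(\alpha)=\alpha\cdot w(T_Y).$$
\end{thm}
\begin{proof}
Since $P_*$ commutes with push-forwards, the assignment $\alpha\mapsto P(\alpha)w(T_Y)^{-1}$ respects composition of correspondences and fixes graphs. Hence the morphisms satisfying 2) include all graphs and are closed under composition and inversion. So 1) implies 2).

Assume 2). The third equation is (\ref{hyp}) for the variety $X\times Y$, a lift $z$ of $\alpha$, and $V=T_X$. Apply Theorem \ref{surg} with $B=Y$ to obtain
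$$(g,f):X'\to X\times Y.$$
The first equation gives $g_*[X']=[X]$.

We claim that $M(f)=\alpha\circ M(g)$ in $N_*(X'\times Y)$. The pull-back along $(g,f)\times id_Y$ is surjective on $N^*$, so the push-forward is injective. The graph of $f$ pushes forward to $(id\times\Delta_Y)_*\alpha$. The class $\alpha\circ M(g)$ is the pull-back of $pr_{13}^*\alpha$, so it pushes forward to $pr_{12}^*\alpha\cdot pr_{13}^*\alpha$. The second equation proves the claim.

It follows that
$$M(g,f)=\big(M(g)\otimes M(f)\big)M(\Delta_{X'})=(id\otimes\alpha)\,M(\Delta_X)\,M(g).$$
Thus every class in $N^*(X'\times X')$ pulled back from $(X\times Y)^2$ is pulled back from $X\times X$. By Theorem \ref{surg}, the group $N^d(X'\times X')$ is spanned by $(g\times g)^*N^d(X\times X)$ and $[\Delta_{X'}]$.

Consider $\delta=[\Delta_{X'}]-(g\times g)^*[\Delta_X]$. From $g_*[X']=[X]$ we get $(g\times g)_*\delta=0$, so $\delta$ is orthogonal to all classes pulled back from $X\times X$. Moreover,
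$$\deg(\delta\cdot[\Delta_{X'}])=\deg\big(c_d(T_{X'})-g^*c_d(T_X)\big)=0$$
by Theorem \ref{surg}. Hence $\delta=0$. This says that the transposed graph of $g$ is a left inverse of $M(g)$. It is a right inverse because $g_*[X']=[X]$. So $g$ is an isotropic equivalence, and the proof is complete.
\end{proof}

In particular, $X$ and $Y$ receive isotropic equivalences from a common variety if and only if $M(X)$ and $M(Y)$ are isomorphic as coalgebras with Steenrod operations.

We call a variety \emph{isotropically Tate} if it is isotropic and geometrically connected, and its motive $M(X)$ is a direct sum of Tate motives.

\begin{cor}\label{tmaps}
Let $X$ and $Y$ be isotropically Tate. The morphisms $M(X)\to M(Y)$ of the form $M(f)M(g)^{-1}$ correspond bijectively to the homomorphisms of $\St$-algebras $N^*(Y)\to N^*(X)$.
\end{cor}
\begin{proof}
For sums of Tate motives, $\alpha\mapsto\alpha^*$ identifies correspondences of all degrees with linear maps $N^*(Y)\to N^*(X)$. Morphisms of coalgebras correspond to homomorphisms of graded rings. The formula $P(\alpha^*a)=(P(\alpha)w(T_Y)^{-1})^*(Pa)$ shows that the third equation of Theorem \ref{maps} holds exactly when $\alpha^*$ commutes with $P$.
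\end{proof}

\section{Hilbert schemes and algebras of even type}

To realise an algebra by surgery we must first present it as a quotient of some $N^*(Y)$. In this section we do so for every algebra of even type.

Let $R$ be a finite-dimensional $\St$-algebra. Its dual $R^\vee$ is a coalgebra, with an operation $P_*$ defined by $\langle Pa,P_*e\rangle=\langle a,e\rangle$. A \emph{representation} of $R$ in a geometrically connected variety $Y$ is a graded linear map $\theta:R^\vee\to N_*(Y)$ such that
$$\deg\theta(e)=\langle1,e\rangle,\qquad\Delta_*\theta(e)=\sum\theta(e')\times\theta(e''),\qquad P_*\theta(e)=\theta(P_*e),$$
where $\sum e'\otimes e''$ is the coproduct of $e$. The transpose $\theta^*:N^*(Y)\to R$ is then a homomorphism of $\St$-algebras.

A representation of $R$ and a homomorphism $R\to R'$ give a representation of $R'$. Two representations $\theta_1$, $\theta_2$ of $R$ in $Y_1$, $Y_2$ give the \emph{product} representation $e\mapsto\sum\theta_1(e')\times\theta_2(e'')$ in $Y_1\times Y_2$. Its transpose restricts to $\theta_i^*$ on $N^*(Y_i)$.

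We will use two more known theorems. In the first, $*$ and $\circ$ are the products induced by addition and multiplication in $MU$, and $[x]$ is the class of a point in the component labelled by $x\in MU^{2*}$. The class $\beta_i\in H_{2i}(\W_1)$ is the image of $[\mathbb{CP}^i]$ under the orientation, $\beta(s)=\sum\beta_is^i$, and $\sum a_{ij}x^iy^j$ is the universal formal group law.

\begin{thm}\label{rw}
The Hopf ring $H_*(\W_*;\F_p)$ is generated over the Hopf ring $\F_p[MU^{2*}]$ by the coalgebra spanned by the $\beta_i$, subject only to $\beta_0=[0]$ and
$$\beta(s+t)=\mathop{\ast}_{i,j}\ [a_{ij}]\circ\beta(s)^{\circ i}\circ\beta(t)^{\circ j}.$$
\end{thm}
\begin{proof}
See \cite[Section 4]{RW}.
\end{proof}

\begin{thm}\label{hilb}
Let $\mathcal W$ be the degree $0$ component of the motivic space $\Omega^\infty_{\PP^1}MGL$ over $k$. There are a filtered system of smooth, geometrically connected, quasi-projective schemes $H_\nu$ and a map of motivic spaces $\operatorname{colim}H_\nu\to\mathcal W$ which induces an equivalence of suspension spectra.
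\end{thm}
\begin{proof}
See \cite[Theorem 1.2]{BE}. The $H_\nu$ are Hilbert schemes of finite local complete intersections in affine spaces, which are geometrically connected because such schemes are smoothable. The plus construction in that statement becomes an equivalence after one suspension.
\end{proof}

Let $\W$ be the component of $0$ in $\W_0$. For $q>0$, let $s_q\in H^{2q}(MU;\Z)$ be the product of the Thom class with the $q$-th power sum of the Chern roots. We denote its image in $H^{2q}(\W;\Z)$ by the same letter. Put $n_q=p$ if $q+1$ is a power of $p$, and $n_q=1$ otherwise.

If $q+1=p^j$, then $s_q$ modulo $p$ is obtained from the Thom class by the Milnor basis element $P^{(0,\dots,0,1)}$, with $1$ in position $j$. The Thom class restricts to zero on $\W$. So in all cases $s_q=n_q\sigma_q$ for an integral class $\sigma_q$ on $\W$, which is unique by Theorem \ref{wil}.

The same argument in motivic cohomology gives a class $\tilde\sigma_q\in H^{2q,q}(\mathcal W;\Z)$ with $n_q\tilde\sigma_q=s_q$. The classes $\sigma_q$ and $\tilde\sigma_q$ take the same values on cobordism classes of products of projective spaces, whose Chow rings are torsion-free. Here and below we identify $\Omega^0$ with $MGL^{0,0}$ (see \cite{L}).

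\begin{prop}\label{amb}
For every $d$, the algebra $C=H^{2*}(\W)/H^{>2d}(\W)$ has a representation $\theta$ in some variety $Y$ such that the image of $\theta^*$ contains $\sigma_1,\dots,\sigma_d$.
\end{prop}
\begin{proof}
For $q\in\Z$, consider the category of pairs $(\Pi,\xi)$, where $\Pi$ is a finite product of projective spaces and $\xi\in\Omega^q(\Pi)=MU^{2q}(\Pi(\mathbb C))$. Its morphisms are the morphisms of varieties which preserve the given classes. Put
$$A_q=\operatorname*{colim}_{(\Pi,\xi)}\Ch_*(\Pi).$$
By the K\"unneth formula, $A_q$ is a cocommutative coalgebra. It also carries the operation $P_*$. External sums and products of cobordism classes make $A_*$ a Hopf ring over $\F_p[MU^{2*}]$: the axioms follow from the ring axioms in $\Omega^*$, by means of projections and diagonals.

The linear subspaces of the pairs $(\PP^m,c_1(\mathcal O(1)))$ define classes $\beta_i\in A_1$. The Segre embeddings show that these satisfy the relation of Theorem \ref{rw}. We therefore get a homomorphism of Hopf rings
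$$\iota:H_*(\W_*;\F_p)\to A_*.$$
It commutes with $P_*$, since $P_*$ respects both products and acts in the same way on the generators. Each pair defines a map $\Pi(\mathbb C)\to\W_q$, and each morphism of pairs has a complex realisation, obtained by embedding its field of definition in $\mathbb C$. This gives a homomorphism $A_*\to H_*(\W_*;\F_p)$. It is left inverse to $\iota$, as one sees on the generators.

For a motivic space $\mathcal Y$, put
$$h_i(\mathcal Y)=[S^{2i,i},H\F_p\wedge\Sigma^\infty_+\mathcal Y].$$
These groups commute with filtered colimits and have external products, and the reduced powers act on them through $H\F_p$. For a variety $Y$, duality identifies $h_i(Y)$ with $\Ch_i(Y)$ and the total reduced power with $P_*$.

A pair $(\Pi,\xi)$ with $q=0$ defines a map $\Pi\to\mathcal W$, classifying $\xi$ minus its constant term. Composing $\iota$ with the resulting map $A_0\to h_*(\mathcal W)$, we obtain
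$$\theta_\infty:C^\vee\to h_*(\mathcal W).$$
It satisfies the three identities defining a representation, the second one in $h_*(\mathcal W\times\mathcal W)$, because they hold in $A_0$. Using the left inverse of $\iota$, we also find that $\langle\tilde\sigma_q,\theta_\infty(e)\rangle=\langle\sigma_q,e\rangle$ for $e$ of degree $q$.

The space $C^\vee$ is finite-dimensional. By Theorem \ref{hilb}, the map $\theta_\infty$ lifts to $h_*(H_\nu)$ for some $\nu$, and after increasing $\nu$ the lift satisfies the same identities. Let $Y$ be a smooth projective compactification of $H_\nu$. Composing the lift with
$$h_*(H_\nu)\to h_*(Y)=\Ch_*(Y)\to N_*(Y)$$
gives a representation $\theta$. The restriction of $\tilde\sigma_q$ to $H_\nu$ is a Chow class, so it extends to $Y$. The image of this extension under $\theta^*$ is $\sigma_q$.
\end{proof}

\begin{cor}\label{rep}
Every Poincar\'e algebra $R$ of even type has a representation $\theta$ for which $\theta^*$ is surjective.
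\end{cor}
\begin{proof}
Let $R$ have dimension $d$ and be a quotient of $H^{2*}(K)$, where $K$ has only even cells. Take $x\in H^{2q}(K)$ with $0<q\leq d$. The Atiyah--Hirzebruch spectral sequence of $K$ collapses, so $x$ lifts to $\xi\in MU^{2q}(K)$. Let $\tilde x$ be the image of $\xi$ in integral cohomology.

By \cite{Mi}, there is $\mu\in MU^{-2q}$ with $s_q(\mu)=n_qu$, where $u$ is prime to $p$. The class $\mu\xi$ defines a map $K\to\W$. It pulls $s_q$ back to $s_q(\mu)\tilde x$, by multiplicativity of the total Landweber--Novikov operation. As $H^*(K;\Z)$ is torsion-free, it pulls $\sigma_q$ back to $u\tilde x$.

This gives a homomorphism $C\to R$. By Proposition \ref{amb}, we get a representation of $R$ whose transpose has the class of $x$ in its image. It remains to take the product of these representations as $x$ runs through a basis.
\end{proof}

\section{Realisation of algebras}

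Before proving the main theorem we check that tangential structures always exist. The idea that the formulas of Wu hold formally in a Poincar\'e algebra goes back to Adams \cite{A2}. We include a proof of the form we need.

\begin{lem}\label{tang}
Every Poincar\'e algebra $R$ of even type has a tangential structure.
\end{lem}
\begin{proof}
By Corollary \ref{rep}, there is a surjection of $\St$-algebras $\varphi:N^*(Y)\to R$. Let $z\in N^r(Y)$ be the class with $\deg(az)=\varepsilon\varphi(a)$ for all $a$. The ideal generated by $z$ is the orthogonal complement of $\ker\varphi$, and it is free of rank one over $R$. By (\ref{rr}) it contains $P(z)$. So $P^iz=u_iz$ for unique elements $u_0=1,u_1,\dots,u_r$ of $R$.

For $x$ of degree $m$ in a $\St$-algebra, put
$$D_t(x)=\sum_iP^i(x)(-t^{p-1})^{m-i}.$$
This is a ring homomorphism. We give the new variables $s$ and $t$ degree $1$, so that $D_s(t)=t^p-s^{p-1}t$. The Adem relations say that $D_sD_t(x)$ is symmetric in $s$ and $t$ (see \cite{BM}). It is visibly invariant under $t\mapsto t+s$ and under rescaling the variables, so it is invariant under $GL_2(\F_p)$.

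Write $D_t(z)=F(t)z$, where $F(t)=\sum_iu_i(-t^{p-1})^{r-i}$. Then
$$\Phi=F(s)\cdot D_s(F(t))\in R[s,t]$$
is invariant under $GL_2(\F_p)$. Being divisible by $F(s)$, it is divisible by $F(t+cs)$ for every $c\in\F_p$.

Modulo the nilpotent ideal $R^{>0}$, these $p+1$ polynomials are, up to sign, powers of pairwise independent linear forms. The quotient of $R[s,t]$ by any one of them is free over $R$. Hence each is a non-zero-divisor modulo any other, and their product divides $\Phi$. Comparing degrees and reducing modulo $R^{>0}$ shows that the product equals $\Phi$. Thus
\begin{equation}\label{F}
D_s(F(t))=\prod_{c\in\F_p}F(t+cs).
\end{equation}

Let $e_i$ be the elementary symmetric polynomials in $\lambda_1^{p-1},\dots,\lambda_r^{p-1}$, where $H^{2*}((\mathbb{CP}^\infty)^r)=\F_p[\lambda_1,\dots,\lambda_r]$. The polynomial
$$\sum_ie_i(-t^{p-1})^{r-i}=\prod_i\prod_{c\in\F_p^\times}(\lambda_i+ct)$$
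also satisfies (\ref{F}). This identity determines the action of $D_s$ on the coefficients. So $e_i\mapsto u_i$ defines a homomorphism of $\St$-algebras $\F_p[e_1,\dots,e_r]\to R$.

Choose $m>0$ with $m(p-1)\equiv1$ modulo a power of $p$ larger than the dimension $d$ of $R$. Let $L_i$ be the line bundle with Chern class $\lambda_i$, and take $m$ copies of $\bigoplus_i\bigoplus_{c=1}^{p-1}L_i^c$. The Chern classes of this bundle lie in $\F_p[e_1,\dots,e_r]$, and its class $w$ equals $\sum e_i$ in degrees at most $d$. We obtain a homomorphism of $\St$-algebras $\nu:H^{2*}(BU)\to R$ with $\nu(w)=\sum u_i$.

Let $\tau$ be the difference of $\varphi\tau_Y$ and $\nu$ with respect to Whitney sum, where $\tau_Y(c_i)=c_i(T_Y)$. Then $\tau(w)^{-1}z=P_*(z)$, and (\ref{wu}) follows from (\ref{rr}).
\end{proof}

We are now in a position to solve the Steenrod problem.

\begin{thm}\label{main}
Let $k$ be a flexible field of characteristic $0$, and let $R$ be a Poincar\'e algebra of dimension $d$. The following are equivalent:\\
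1) $R\cong N^*(X)$ for a geometrically connected variety $X$ over $k$;\\
2) $R\cong N^*(X)$ for a variety $X$ over some field of characteristic $0$;\\
3) $R$ is of even type.

If these hold and $\tau$ is any tangential structure on $R$, then $X$ in 1) can be chosen with $(R,\varepsilon,\tau)\cong(N^*(X),\deg,\tau_X)$. It can moreover be chosen isotropically Tate if and only if
\begin{equation}\label{euler}
\varepsilon(\tau(c_d))=\dim_{\F_p}R\quad\text{in }\F_p.
\end{equation}
\end{thm}
\begin{proof}
Clearly 1) implies 2), and 2) implies 3) by Proposition \ref{nec}. Assume 3) and fix $\tau$, which exists by Lemma \ref{tang}. If $d=0$ we take $X=\operatorname{Spec}k$, so let $d>0$.

Choose a Grassmannian $G$ whose Chow ring agrees with $H^{2*}(BU)$ in degrees at most $d$. The transpose of $\tau$ is a representation of $R$ in $G$. Multiply it by the representation of Corollary \ref{rep}. We get a representation $\theta$ in a variety $Y$, with $\theta^*$ surjective, and a bundle $V$ on $Y$ with $\theta^*c_i(V)=\tau(c_i)$.

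Let $z\in\Ch_d(Y)$ be a lift of $\theta(\varepsilon)$. For $a\in N^*(Y)$, formulas (\ref{rr}) and (\ref{wu}) give
$$\deg\big(P(a)P_*(z)\big)=\varepsilon(\theta^*a)=\varepsilon\big(P(\theta^*a)\tau(w)^{-1}\big)=\deg\big(P(a)\,w(V)^{-1}z\big).$$
Hence $P_*(z)=w(V)^{-1}z$ numerically, which is (\ref{hyp}). Let $f:X\to Y$ be given by Theorem \ref{surg}.

Both $f^*$ and $\theta^*$ are surjections onto algebras with a perfect pairing, and $\deg f^*a=\varepsilon(\theta^*a)$ for all $a$. So both have as kernel the annihilator of $z$ in $N^*(Y)$. This identifies $(R,\varepsilon)$ with $(N^*(X),\deg)$. By part 2) of Theorem \ref{surg}, it also identifies $\tau$ with $\tau_X$.

Let $(x_i)$ and $(x_i^\vee)$ be dual homogeneous bases of $R=N^*(X)$, and put
$$\delta=[\Delta_X]-\sum_ix_i\times x_i^\vee\in N^d(X\times X).$$
For any variety realising $(R,\varepsilon,\tau)$, the motive is a sum of Tate motives if and only if $\delta=0$, and
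$$\deg(\delta\cdot[\Delta_X])=\varepsilon(\tau(c_d))-\dim R.$$
This shows that (\ref{euler}) is necessary.

For the variety just constructed, $f_*x=\theta(x\varepsilon)$ for all $x\in R$, since both sides pair with $a\in N^*(Y)$ to give $\varepsilon(x\,\theta^*a)$. The coproduct of $\varepsilon$ is $\sum x_i\varepsilon\otimes x_i^\vee\varepsilon$. Therefore
$$(f\times f)_*\delta=\Delta_*\theta(\varepsilon)-\sum_i\theta(x_i\varepsilon)\times\theta(x_i^\vee\varepsilon)=0.$$
If (\ref{euler}) holds, $\delta$ is thus orthogonal to the image of $N^d(Y\times Y)$ and to the diagonal. By part 4) of Theorem \ref{surg} it is zero, which finishes the proof.
\end{proof}

At the prime $2$ the last condition is automatic, and we obtain the following classification.

\begin{cor}\label{equiv}
Let $p=2$. Consider the category whose objects are the isotropically Tate varieties over $k$ and whose morphisms are the morphisms of motives $M(f)M(g)^{-1}$, with $g$ an isotropic equivalence. Then $N^*$ is an anti-equivalence from this category to the category of Poincar\'e algebras of even type and homomorphisms of $\St$-algebras.
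\end{cor}
\begin{proof}
By Corollary \ref{tmaps} and Theorem \ref{main}, it is enough to check (\ref{euler}). Put $v=P^{-1}(\tau(w))$. By (\ref{wu}) we have $\varepsilon(Pa)=\varepsilon(av)$ for all $a$, so instability gives $v_i=0$ for $2i>d$. For $p=2$ the class $w$ is the total Chern class, hence $\tau(c_d)=\sum_iP^{d-i}v_i$.

If $d$ is odd this sum vanishes, and $\dim R$ is even by duality. If $d=2m$ it equals $v_m^2$. In this case $\varepsilon(a^2)=\varepsilon(av_m)$ for all $a\in R^m$. For such an element of a non-degenerate symmetric bilinear space over $\F_2$, one has $\varepsilon(v_m^2)\equiv\dim R^m$ modulo $2$. Finally, $\dim R^m\equiv\dim R$ by duality.
\end{proof}

\section{Projective planes and spheres}

We end by testing the criterion on three families of algebras. The first is the one of the Hopf invariant problem. For $n\geq3$ it is not the cohomology of any space, by \cite{A1}.

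\begin{cor}\label{hopf}
Let $p=2$ and $q=2^n$. There is a variety $X$ of dimension $2q$ over $k$ with
$$M(X)\cong\one\oplus\one(q)[2q]\oplus\one(2q)[4q]\qquad\text{and}\qquad N^*(X)\cong\F_2[x]/(x^3).$$
\end{cor}
\begin{proof}
Let $K$ be the $4q$-skeleton of the Thom space $MU(q)$, with Thom class $u$. In the degrees from $q$ to $2q$, the module $H^{2*}(K)$ agrees with a shift of $H^{2*}(MU)$. The latter is free over $\St$, with the Thom class as one of its generators (see \cite{Mi}).

Since $P^q$ is indecomposable in $\St$, the class $u^2=P^qu$ is not a sum of classes $P^iy$ with $0<i<q$. Choose a functional $\ell$ on $H^{4q}(K)$ which vanishes on those classes and has $\ell(u^2)=1$. Send $u$ to $x$, the classes of degree strictly between $q$ and $2q$ to $0$, and a class $y$ of degree $2q$ to $\ell(y)x^2$. This is a surjection of $\St$-algebras $H^{2*}(K)\to\F_2[x]/(x^3)$, so Corollary \ref{equiv} applies.
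\end{proof}

The second example is an isotropic form of the theorem of Borel and Serre on almost complex spheres (see \cite{BS}).

\begin{cor}
Let $d>0$. If $p=2$, there is a variety over $k$ with $M(X)\cong\one\oplus\one(d)[2d]$. If $p$ is odd, such a variety exists if and only if $d=ap^n$ with $n\geq 0$ and $1\leq a\leq p-2$.
\end{cor}
\begin{proof}
The algebra to be realised is $R=H^{2*}(S^{2d})$, which is of even type. This settles the case $p=2$. For odd $p$, Theorem \ref{main} and its proof reduce the question to the existence of a tangential structure with $\varepsilon(\tau(c_d))=2$. Such a homomorphism factors through the indecomposables of degree $d$.

Modulo decomposables, $P^jc_i=\pm\binom{i-1}{j}c_{i+j(p-1)}$. So $\tau$ commutes with $\St$ if and only if
$$\binom{d-1-j(p-1)}{j}=\pm\binom{jp-d}{j}$$
vanishes modulo $p$ whenever $0<jp<d$. Write $d=ap^n$ with $a$ prime to $p$. If $a>p$, then $j=p^n$ gives a non-zero coefficient. If $a<p$, then $jp-d$ is divisible by a higher power of $p$ than $j$ is, so all the coefficients vanish.

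Condition (\ref{wu}) says that $\tau$ kills the component of $w$ of degree $d$. This component is zero unless $p-1$ divides $d$. In that case Newton's formulas show that it is $\pm(p-1)c_d$ modulo decomposables. Among the values $a<p$, this excludes exactly $a=p-1$.
\end{proof}

The last example shows that the condition of even type cannot be dropped.

\begin{cor}\label{non}
For $p=2$, there is a Poincar\'e algebra of dimension $12$ which is not isomorphic to $N^*(X)$ for any variety $X$ over any field of characteristic $0$.
\end{cor}
\begin{proof}
If $K$ has only even cells, obstruction theory shows that every $x\in H^4(K)$ is the class $c_2$ of a map $K\to BSU$. The formulas of Wu give $P^1c_2=c_3$, $P^2c_3=c_2c_3+c_5$ and $P^1c_4=c_5$. Hence, in an algebra $R$ of even type,
$$P^2P^1x+xP^1x\in P^1(R^4)\qquad\text{for every }x\in R^2.$$

Let $L$ be the $\St$-module with basis $x$, $P^1x$, $P^2P^1x$ in degrees $2$, $3$, $5$. Let $L^\vee$ be the dual module, placed in degrees $10$, $9$, $7$. Put
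$$R=\F_2\oplus L\oplus L^\vee\oplus\F_2,$$
with the last summand in degree $12$. Let the only non-zero products of elements of positive degree be given by the pairing of $L$ with $L^\vee$. This is a Poincar\'e algebra. It has $R^4=0$ and $P^2P^1x+xP^1x\neq0$, so it is not of even type, and Proposition \ref{nec} gives the statement.
\end{proof}

\end{document}
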